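\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\ex}{ex}

\title{A short proof of the upper bound for tight cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{tight cycle} in an $r$-uniform hypergraph is a cyclic arrangement of more than $r$ distinct vertices in which every $r$ consecutive ones form an edge. S\'os and Verstra\"ete asked how many edges an $n$-vertex hypergraph can have if it avoids all such cycles. Sudakov and Tomon showed that the answer is $n^{r-1+o(1)}$, and Letzter refined their method to obtain the bound $O(n^{r-1}(\log n)^5)$. We give a short, self-contained proof, which yields $O(n^{r-1}(\log n)^4)$. The idea is to weight the edges by minimizing an explicit function. The first derivative test then shows that a random tight walk rarely repeats a vertex, and the second derivative test shows that it mixes rapidly.
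\end{abstract}

\section{Introduction}

For a family $\mathcal{F}$ of $r$-uniform hypergraphs, the \emph{extremal number} $\ex(n,\mathcal{F})$ is the largest size of an $n$-vertex $r$-uniform hypergraph in which no member of $\mathcal{F}$ appears. When $\mathcal F$ consists of all graph cycles, this number is $n-1$, since the graphs in question are the forests. We are concerned with a hypergraph version of this fact. A \emph{tight cycle of length $\ell\geq r+1$} is formed by distinct vertices $v_1,\dots,v_\ell$ and the edges $\{v_j,\dots,v_{j+r-1}\}$, $j\in\mathbb{Z}/\ell\mathbb{Z}$. We write $\mathcal{C}^{(r)}$ for the family of tight cycles of all lengths.

Taking all edges through one vertex shows that $\ex(n,\mathcal{C}^{(r)})\geq\binom{n-1}{r-1}$. S\'os and Verstra\"ete (see \cite{MPS,V}) conjectured that equality holds for large $n$. For $r\geq 3$ this was refuted by Huang and Ma \cite{HM}, and B.~Janzer \cite{BJ} later raised the lower bound to $\Omega(n^{r-1}\log n/\log\log n)$. In the other direction, Sudakov and Tomon \cite{ST} determined the exponent by proving that $\ex(n,\mathcal{C}^{(r)})\leq n^{r-1}e^{c\sqrt{\log n}}$ for some $c=c(r)$. They extract an expander from the line graph, show that it survives the deletion of a few vertices of the hypergraph, and grow tight paths in it. To close a cycle, they use a random partition, a covering by further expanders and a density increment. Letzter \cite{L} kept the first three steps and replaced the last three by a more economical argument. This gave $O(n^{r-1}(\log n)^5)$, the best bound and the simplest proof that we are aware of. Here we give a proof which needs none of these six steps, and which saves one more logarithm.

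\begin{theorem}\label{thm:main}
For every $r\geq 2$ there is a constant $C=C(r)$ such that an $r$-uniform hypergraph with $n$ vertices and no tight cycle has at most $Cn^{r-1}(\log n)^4$ edges.
\end{theorem}

\noindent
In particular, this implies the theorem of Sudakov and Tomon, including its error term $e^{c\sqrt{\log n}}$. No earlier result is used: the tools are two derivatives, the Cauchy--Schwarz inequality and Pythagoras' theorem.

\section{Preliminaries}

Logarithms are natural, and $[r]=\{1,\dots,r\}$. Throughout, $r\geq 2$ and $\mathcal{H}$ is an $r$-uniform hypergraph with at least one edge. Let $\Omega$ be the set of \emph{ordered edges}, that is, of tuples $x=(x_1,\dots,x_r)$ with $\{x_1,\dots,x_r\}\in E(\mathcal{H})$. Put $m=|\Omega|=r!\,|E(\mathcal{H})|\geq 2$.

The next two notions are taken from \cite{ST}. For $i\in[r]$ and $x\in\Omega$, the \emph{$i$-block} $B_i(x)$ consists of the elements of $\Omega$ that agree with $x$ outside the $i$-th coordinate. For each $i$, the $i$-blocks partition $\Omega$. Let $N$ be the total number of blocks, where blocks belonging to different $i$ are always counted separately. The \emph{density} of $\mathcal{H}$ is the average size of a block,
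$$d=\frac1N\sum_B|B|=\frac{rm}{N}.$$

Let $\mu$ be a probability distribution on $\Omega$ with support $S$. For functions $f,g:S\to\mathbb{R}$, write $\langle f,g\rangle=\sum_{x\in S}\mu(x)f(x)g(x)$ and $\|f\|^2=\langle f,f\rangle$. The \emph{mean} of $f$ is $\langle f,1\rangle$. Define
$$P_if(x)=\frac{1}{\mu(B_i(x))}\sum_{y\in B_i(x)\cap S}\mu(y)f(y)\qquad (x\in S).$$
Thus $P_i$ is the orthogonal projection onto the functions that are constant on each $i$-block. It fixes constants and preserves means.

To \emph{resample the $i$-th coordinate} of $x\in S$ is to replace $x$ by an element $y\in B_i(x)$, chosen with probability $\mu(y)/\mu(B_i(x))$. A \emph{round} resamples the coordinates $1,2,\dots,r$ in this order, and $p_k(x,y)$ denotes the probability of moving from $x$ to $y$ in $k$ rounds. A round leading from $x$ to $y$ passes through the ordered edges $(y_1,\dots,y_i,x_{i+1},\dots,x_r)$. Hence,
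\begin{equation}\label{eq:tight}
\text{if $p_1(x,y)>0$, then any $r$ consecutive terms of $x_1,\dots,x_r,y_1,\dots,y_r$ form an edge.}
\end{equation}

\subsection{An overview of the proof}

We prove the following more precise statement.

\begin{theorem}\label{thm:density}
Let $k\geq 12r^2(\log m)^2$ be an integer. If $d\geq 200r^4k^2$, then $\mathcal{H}$ contains a tight cycle of length $3rk$.
\end{theorem}

To deduce Theorem \ref{thm:main}, suppose that $\mathcal{H}$ has $n$ vertices and no tight cycle, and take $k=\lceil 12r^2(\log m)^2\rceil$. As $m\leq n^r$, we obtain $d<200r^4k^2=O((\log n)^4)$. Also $N\leq rn^{r-1}$, so $|E(\mathcal{H})|\leq m=dN/r\leq dn^{r-1}$, as required.

The proof of Theorem \ref{thm:density} has three steps. In Section \ref{sect:expansion} we find a distribution $\mu$ which is spread out inside every block and has a spectral gap. In Section \ref{sect:mixing} we deduce that $k$ rounds are enough to forget the starting point. In Section \ref{sect:cycle} we count closed walks of $3k$ rounds. Any two thirds of such a walk behave like an unconstrained walk, so they are unlikely to repeat a vertex.

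The new ingredient is Lemma \ref{lemma:weights}. It is a continuous form of the familiar way of finding an expander by trading density against size \cite{KS,SS,ST}. Entropy optimization over distributions on ordered edges was used for other Tur\'an problems by Chao and Yu \cite{CY}. The remaining steps adapt known ideas. Changing the coordinates in cyclic order comes from \cite{ST}, and building the cycle from three pairwise compatible paths comes from \cite{L}. The inequality for products of projections in Section \ref{sect:mixing} is a standard one in the study of Gibbs samplers; see, e.g., \cite{CLM,GM}. Finding cycles by showing that few closed walks are degenerate is the approach of O.~Janzer \cite{OJ}. It was combined with rapid mixing in graph expanders by Jiang, Letzter, Methuku and Yepremyan \cite{JLMY}; see also \cite{DMMS}.

\section{Expansion}\label{sect:expansion}

The following lemma takes the place of an expander subgraph of large minimum degree.

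\begin{lemma}\label{lemma:weights}
There is a probability distribution $\mu$ on $\Omega$, with support $S$, such that
\begin{enumerate}
\item[(a)] $\mu(x)\geq m^{-2}$ for every $x\in S$;
\item[(b)] $\mu(x)\leq \frac{4r^2}{d}\,\mu(B)$ for every block $B$ and every $x\in B$;
\item[(c)] $\|f\|^2\leq 2\log m\cdot\sum_{i=1}^r\|f-P_if\|^2$ for every $f:S\to\mathbb{R}$ of mean zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For a probability distribution $\mu$ on $\Omega$, let $s_\mu(B)=\big(\sum_{x\in B}\mu(x)^2\big)^{1/2}$ and
$$F(\mu)=\frac{\sqrt d}{r}\sum_{B}s_\mu(B)+\frac{1}{\log m}\sum_{x\in\Omega}\mu(x)\log\frac1{\mu(x)},$$
where a term with $\mu(x)=0$ counts as $0$. The first part of $F$ favors distributions that are spread out inside the blocks, while the second favors those that live on a small set. For the uniform distribution the second part equals $1$. The first is at most $1$, because $\sum_B\sqrt{|B|}\leq\sqrt{N\cdot rm}=rm/\sqrt d$ by Cauchy--Schwarz. By compactness, $F$ has a minimizer $\mu$, and $F(\mu)\leq 2$. Let $S$ be its support, and write $s=s_\mu$.

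Let $f:S\to\mathbb{R}$ have mean zero. For small $|t|$, the measure $(1+tf)\mu$ is a probability distribution with support $S$. Blocks that miss $S$ contribute nothing to $F$, so $\phi(t)=F((1+tf)\mu)$ is smooth near $0$. By minimality, $\phi'(0)=0$ and $\phi''(0)\geq0$.

\medskip\noindent\emph{The first derivative.} Differentiating, and using that $f$ has mean zero, we get $\phi'(0)=\langle f,g\rangle$, where
$$g(x)=\frac{\sqrt d}{r}\sum_{i=1}^r\frac{\mu(x)}{s(B_i(x))}+\frac{\log(1/\mu(x))}{\log m}.$$
So $g$ is orthogonal to every function of mean zero, and is therefore constant on $S$. Its mean is exactly $F(\mu)$, whence $g(x)\leq 2$ for all $x\in S$. Every summand of $g(x)$ is nonnegative, so each of them is at most $2$. For the last summand this is (a). For the others it says that
\begin{equation}\label{eq:spread}
\mu(x)\leq\frac{2r}{\sqrt d}\,s(B)\qquad\text{whenever }x\in B.
\end{equation}
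Multiplying by $\mu(x)$ and summing over $x\in B$ gives $s(B)\leq\frac{2r}{\sqrt d}\,\mu(B)$. Substituting this back into (\ref{eq:spread}) proves (b).

\medskip\noindent\emph{The second derivative.} The second part of $F$ contributes $-\|f\|^2/\log m$ to $\phi''(0)$. For the first part, note that Euclidean vectors $u\neq0$ and $v$ satisfy
$$\frac{\mathrm d^2}{\mathrm dt^2}\,|u+tv|\,\Big|_{t=0}=\frac{|v|^2-(u\cdot v)^2/|u|^2}{|u|}=\min_{c\in\mathbb{R}}\frac{|v-cu|^2}{|u|}.$$
For each $i$-block $B$ meeting $S$, apply this with $u=(\mu(x))_{x\in B\cap S}$ and $v=(\mu(x)f(x))_{x\in B\cap S}$, and bound the minimum by taking $c$ to be the value of $P_if$ on $B$. Then $\phi''(0)\geq0$ gives
$$\frac{\|f\|^2}{\log m}\leq\frac{\sqrt d}{r}\sum_{i=1}^r\sum_{x\in S}\frac{\mu(x)^2\,(f(x)-P_if(x))^2}{s(B_i(x))}\leq 2\sum_{i=1}^r\|f-P_if\|^2,$$
where the last step uses (\ref{eq:spread}). This is (c).
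\end{proof}

\section{Mixing}\label{sect:mixing}

From now on, $\mu$ is the distribution given by Lemma \ref{lemma:weights}. Property (c) takes no account of the order of the coordinates, whereas a tight walk must change them cyclically. Since the $P_i$ are projections, this costs only a factor depending on $r$.

\begin{lemma}\label{lemma:mixing}
If $k\geq 12r^2(\log m)^2$, then $\frac12\mu(y)\leq p_k(x,y)\leq\frac32\mu(y)$ for all $x,y\in S$.
\end{lemma}

\begin{proof}
Let $P=P_r\cdots P_1$. Given $f$ of mean zero, put $f_0=f$ and $f_i=P_if_{i-1}$ for $i\in[r]$. By Pythagoras' theorem,
$$\Delta:=\sum_{i=1}^r\|f_{i}-f_{i-1}\|^2=\|f\|^2-\|Pf\|^2.$$
The function $f_i$ lies in the image of $P_i$, and $P_if$ is the point of this image closest to $f$. Together with the triangle inequality and Cauchy--Schwarz, this gives $\|f-P_if\|^2\leq\|f-f_i\|^2\leq r\Delta$. Now (c) yields $\|f\|^2\leq 2r^2\Delta\log m$, that is,
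$$\|Pf\|^2\leq\Big(1-\frac1{2r^2\log m}\Big)\|f\|^2.$$
As $Pf$ again has mean zero, we may iterate to get $\|P^kf\|\leq e^{-k/(4r^2\log m)}\|f\|\leq m^{-3}\|f\|$.

If a random element of $S$ has distribution $h\mu$, then after resampling its $i$-th coordinate it has distribution $(P_ih)\mu$. Hence $p_k(x,y)/\mu(y)-1=P^kf(y)$, where $f=\mathbf{1}_{\{x\}}/\mu(x)-1$. This $f$ has mean zero, and $\|f\|^2\leq1/\mu(x)$. By (a),
$$|P^kf(y)|\leq\frac{\|P^kf\|}{\sqrt{\mu(y)}}\leq\frac{m^{-3}}{\sqrt{\mu(x)\mu(y)}}\leq\frac1m\leq\frac12.\qedhere$$
\end{proof}

\section{Finding a tight cycle}\label{sect:cycle}

A \emph{walk of length $j$} is a sequence $W=(x^0,\dots,x^j)$ of elements of $S$ whose \emph{weight} $w(W)=\prod_{t=1}^jp_1(x^{t-1},x^t)$ is positive. The walks of length $j$ from $x$ to $y$ have total weight $p_j(x,y)$. Call $W$ \emph{degenerate} if some vertex of $\mathcal{H}$ occurs twice among the $(j+1)r$ coordinates of its terms.

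\begin{proof}[Proof of Theorem \ref{thm:density}]
Choose $x^0$ according to $\mu$ and perform $2k$ rounds. The probability that the resulting walk is degenerate is
$$q=\sum_W\mu(x^0)w(W),$$
where the sum is over the degenerate walks $W=(x^0,\dots,x^{2k})$. The process produces a list of $(2k+1)r\leq 3kr$ vertices, the first $r$ of which are distinct. By (b), each later vertex takes any prescribed value with probability at most $4r^2/d$, conditionally on everything before it. Therefore,
$$q\leq\binom{3kr}{2}\frac{4r^2}{d}\leq\frac{18r^4k^2}{d}<\frac1{10}.$$

Now consider the closed walks $(x^0,\dots,x^{3k})$, that is, those with $x^{3k}=x^0$, and read their indices modulo $3k$. By Lemma \ref{lemma:mixing}, their total weight is
$$\sum_{x\in S}p_{3k}(x,x)\geq\frac12.$$
Each of them has three \emph{arcs}, namely $(x^0,\dots,x^{2k})$, $(x^k,\dots,x^{3k})$ and $(x^{2k},\dots,x^{4k})$. By Lemma \ref{lemma:mixing} again, the closed walks whose first arc is degenerate have total weight
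$$\sum_Ww(W)\,p_k(x^{2k},x^0)\leq\frac32\sum_W w(W)\mu(x^0)=\frac32q,$$
with $W$ ranging over the same walks as before. Rotating a closed walk does not change its weight, so the same bound holds for the other two arcs. Since $3\cdot\frac32q<\frac12$, some closed walk has no degenerate arc.

Any two indices modulo $3k$ belong to a common arc. So the $3rk$ coordinates of $x^1,\dots,x^{3k}$ in this walk are distinct, and by (\ref{eq:tight}) they form a tight cycle.
\end{proof}

\section{Concluding remarks}

The exponent $4$ in Theorem \ref{thm:main} arises as follows. A spectral gap of order $1/\log n$ gives a mixing time of order $(\log n)^2$, and the union bound over pairs of positions squares this. In view of \cite{BJ}, the exponent cannot be taken below $1$ when $r\geq3$, and it would be interesting to know whether $\ex(n,\mathcal{C}^{(r)})=n^{r-1}(\log n)^{1+o(1)}$.

Theorem \ref{thm:density} finds cycles of prescribed length, but only from order $(\log n)^2$ upwards. It therefore does not address the conjecture of Conlon (see \cite{MPS,ST}) that forbidding the tight cycle of one fixed length $\ell>r$, with $r\mid\ell$, limits the number of edges to $O(n^{r-1+c/\ell})$ for some $c=c(r)$.

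\end{document}
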